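\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\OO{\mathcal O}
\newcommand\CC{\mathcal C}
\newcommand\R{\mathbb R}
\newcommand\Kd{K^{\downarrow}}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\relint{relint}
\DeclareMathOperator\conv{conv}
\DeclareMathOperator\Hess{Hess}

\title{Intrinsic volumes of marked poset polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

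\begin{document}

\begin{abstract}
We prove that every intrinsic volume of the chain polytope of a finite poset is at most the corresponding intrinsic volume of its order polytope. More generally, turning an order element of a marked chain-order polytope into a chain element does not increase any of its mixed volumes with an Orlicz ball. For intrinsic volumes we determine all cases of equality. As a consequence, the marked order polytope maximizes every intrinsic volume in the continuous family of Fang, Fourier, Litza and Pegel. The proof rests on a formula which expresses the change of the Steiner polynomial under a Blaschke shaking as a sum of non-negative local terms.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Motivation}
The order polytope $\OO(P)$ and the chain polytope $\CC(P)$ of a finite poset $P$ are the convex hulls of the characteristic vectors of its filters and of its antichains. Stanley \cite{Sta86} connected them by a piecewise-unimodular transfer map, so they share their volume and their Ehrhart polynomial. Ardila, Bliem and Salazar \cite{ABS11} carried this over to marked posets, and in this way related the Gelfand--Tsetlin polytopes to the Feigin--Fourier--Littelmann--Vinberg (FFLV) polytopes of \cite{FFL11}. Building on \cite{FF16}, Fang, Fourier, Litza and Pegel \cite{FFLP20} placed the two marked polytopes at opposite corners of a hypercube of polytopes, whose other corners are the marked chain-order polytopes.

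A guiding question of \cite{FFLP20} is how these polytopes differ. On the combinatorial side, Hibi and Li \cite{HL16} conjectured that face numbers can only grow on the way from $\OO(P)$ to $\CC(P)$. This has recently been proved by Fourier \cite{Fou26}, who also treats marked posets; for the case of equality see \cite{Fou26,Goe26}.

Here we answer the metric side of the question. By Hadwiger's theorem \cite{Had57}, the monotone valuations on convex bodies in $\R^n$ which are invariant under rigid motions are the non-negative combinations of the intrinsic volumes $V_0,\dots,V_n$. Up to constants, $V_1$ is the mean width, $V_{n-1}$ is the surface area, and $V_j$ is the average volume of a $j$-dimensional projection. The transfer map preserves the volume $V_n$. We know of no earlier comparison of $V_1,\dots,V_{n-1}$.

\subsection*{Main results}
It turns out that intrinsic volumes move in the direction opposite to face numbers.

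\begin{theorem*}
Let $P$ be a poset with $n$ elements. If $P$ contains a chain of three elements, then
\[
V_j(\CC(P))<V_j(\OO(P))\qquad\text{for all } 1\le j\le n-1 .
\]
Otherwise the two polytopes are congruent.
\end{theorem*}

This is a special case of a monotonicity along every edge of the hypercube. Let $(P,\lambda)$ be a marked poset with all extremal elements marked. For a set $C$ of unmarked elements, let $\OO_C(P,\lambda)$ be the marked chain-order polytope with chain elements $C$, and let $n$ be its dimension.

\begin{theorem*}
For arbitrary sets $C\subseteq C'$ of unmarked elements and all $j$ we have
\[
V_j(\OO_{C'}(P,\lambda))\le V_j(\OO_C(P,\lambda)).
\]
If equality holds for a single $j$ with $2\le j\le n-1$, then the two polytopes are congruent.
\end{theorem*}

The inequality holds more generally for mixed volumes with any Orlicz ball, for instance with the cross-polytope (Theorem~\ref{thm:main}). All cases of equality for intrinsic volumes, including the exceptional index $j=1$, can be read off from the marked poset (Theorem~\ref{thm:equality}). In particular, each intrinsic volume of an FFLV polytope is bounded by that of the Gelfand--Tsetlin polytope of the same weight. For the remaining points of the hypercube we obtain the following.

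\begin{theorem*}
Among all polytopes $\OO_t(P,\lambda)$ of the continuous family, the marked order polytope maximizes all intrinsic volumes simultaneously.
\end{theorem*}

We change one element at a time, as is done in \cite{FF16,FFLP20,Fou26} and in Higashitani's factorization of the transfer map into mutations \cite{Hig20}. Such a step pushes all chords parallel to a coordinate axis down to a hyperplane. In convex geometry this operation is known as Blaschke shaking, see \cite{CCG01}. Unlike Steiner symmetrization, it may well increase intrinsic volumes. We isolate an exchange property which prevents this. The way it is used is inspired by Topkis' comparative statics on lattices \cite{Top78} and by $L$-convexity \cite{Mur03}. To control each coefficient of the Steiner polynomial, and not just its values, we localize the comparison to the cells of a subdivision.

Section~\ref{sec:prelim} collects the definitions. Section~\ref{sec:shaking} contains the formula for shakings and does not involve posets. In Section~\ref{sec:transfer} we verify the exchange property for marked chain-order polytopes, and in Section~\ref{sec:equality} we settle the cases of equality. The continuous family is treated in Section~\ref{sec:family}.

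\section{Mixed volumes and marked poset polytopes}\label{sec:prelim}

\subsection{Notations}
Our reference for convex geometry is \cite{Sch14}. For convex bodies $K,L\subseteq\R^n$ and $r\ge0$, the volume of $K+rL$ is a polynomial in $r$. We write
\[
\vol_n(K+rL)=\sum_{j=0}^n V_j(K;L)\,r^{n-j}.
\]
Thus $V_j(K;L)$ is $\binom nj$ times the mixed volume of $j$ copies of $K$ and $n-j$ copies of $L$, and it is continuous in $K$ and $L$. If $L$ is the Euclidean unit ball, then $V_j(K;L)=\kappa_{n-j}V_j(K)$, where $\kappa_i$ is the volume of the $i$-dimensional unit ball.

\begin{definition}
An \emph{Orlicz ball} is a convex body
\[
L=\{\xi\in\R^n : c_1(\xi_1)+\dots+c_n(\xi_n)\le1\},
\]
where the $c_i\colon\R\to\R$ are non-zero even convex functions with $c_i(0)=0$. We call $L$ \emph{smooth} if the $c_i$ can be chosen smooth with $c_i''>0$ everywhere.
\end{definition}

The Euclidean ball is a smooth Orlicz ball. Every Orlicz ball is a limit of smooth ones: convolve $c_i$ with an even mollifier, subtract the value at $0$, and add $\varepsilon\xi_i^2$.

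\subsection{Definitions}
A \emph{marked poset} $(P,\lambda)$ consists of a finite poset $P$ and an order-preserving map $\lambda\colon P^*\to\R$ on a subset $P^*$. We always assume that $P^*$ contains all minimal and all maximal elements. Put $\tilde P=P\setminus P^*$ and $n=|\tilde P|$, and write $\prec$ for the covering relation. An \emph{extension} is an order-preserving map $f\colon P\to\R$ which agrees with $\lambda$ on $P^*$. For $t\in[0,1]^{\tilde P}$ let
\begin{equation}\label{eq:transfer}
\varphi_t(f)_p=f_p-t_p\max_{p'\prec p}f_{p'}\qquad(p\in\tilde P).
\end{equation}
We need two facts about these maps.

\begin{proposition}[{\cite[Proposition 1.3 and Theorem 2.1]{FFLP20}}]\label{prop:FFLP}
The set $\OO_t(P,\lambda)$ of all $\varphi_t(f)$, where $f$ ranges over the extensions, is a convex polytope in $\R^{\tilde P}$. If $t$ is the characteristic vector of $C\subseteq\tilde P$, this polytope is given by the inequalities $x_p\ge0$ for $p\in C$ and
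\begin{equation}\label{eq:chain}
x_{p_0}+x_{p_1}+\dots+x_{p_k}\le x_{p_{k+1}}
\end{equation}
for all chains $p_0\prec\dots\prec p_{k+1}$ with $k\ge0$, $p_1,\dots,p_k\in C$ and $p_0,p_{k+1}\notin C$. Here $x_p$ stands for $\lambda(p)$ if $p$ is marked.
\end{proposition}

The latter polytope is the \emph{marked chain-order polytope} $\OO_C=\OO_C(P,\lambda)$. For $C=\varnothing$ it is the marked order polytope, and for $C=\tilde P$ it is the marked chain polytope. Stanley's polytopes arise by adjoining to a poset a least element marked $0$ and a greatest element marked $1$.

The smallest and the largest extension are
\[
\ell(p)=\max\{\lambda(p'):p'\in P^*,\ p'\le p\},\qquad
u(p)=\min\{\lambda(p'):p'\in P^*,\ p'\ge p\}.
\]
If $\ell(p)=u(p)$ for an unmarked $p$, then the $p$-coordinate is constant on each $\OO_t(P,\lambda)$, and marking $p$ by $\ell(p)$ merely deletes this coordinate. We therefore assume throughout that $\ell(p)<u(p)$ for all $p\in\tilde P$. Then the marked order polytope has dimension $n$. So have all $\OO_t(P,\lambda)$, because $\varphi_t$ is piecewise given by unitriangular affine maps.

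\section{Shaking polytopes}\label{sec:shaking}

\subsection{Cells and the exchange property}
Let $Q\subseteq\R^{n-1}$ be a full-dimensional polytope. Let $a$ be a maximum and $b$ a minimum of finitely many affine functions, with $a\le b$ on $Q$. We compare the polytope $K$ with its \emph{shaking} $\Kd$, where
\begin{equation}\label{eq:K}
\begin{aligned}
K&=\{(x,y):x\in Q,\ a(x)\le y\le b(x)\},\\
\Kd&=\{(x,y):x\in Q,\ 0\le y\le b(x)-a(x)\}.
\end{aligned}
\end{equation}
For $n=1$ these are translates of each other, so let $n\ge 2$.

\begin{example}
Let $Q=[0,1]$, $a(x)=-x$ and $b(x)=x$. The triangle $K$ has perimeter $2+2\sqrt2$, while $\Kd$ has the larger perimeter $3+\sqrt5$. Hence some hypothesis is needed.
\end{example}

\begin{definition}\label{def:exchange}
The triple $(Q,a,b)$ has the \emph{exchange property} if for all $x,x'\in Q$ there are $v,v'\in Q$ such that $v+v'=x+x'$, each coordinate $v_i$ lies between $x_i$ and $x_i'$, and
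\begin{align*}
a(v)&\le\min\{a(x),a(x')\},& a(v')&\le\max\{a(x),a(x')\},\\
b(v)&\ge\min\{b(x),b(x')\},& b(v')&\ge\max\{b(x),b(x')\}.
\end{align*}
\end{definition}

A \emph{cell} is the projection to $Q$ of a non-empty bounded face of the polyhedron $\{(x,y):x\in Q,\ y\le b(x)-a(x)\}$. The cells form a polytopal subdivision of $Q$. A sum of concave functions is affine on a convex set only if each summand is. Therefore $a$ and $b$ are affine on each cell, and for all $\alpha,\beta>0$ the function $\beta b-\alpha a$ induces the same subdivision as $b-a$.

For a cell $\Phi$, let $T_\Phi$ be the linear space parallel to it, and let $a_\Phi,b_\Phi\colon T_\Phi\to\R$ be the linear parts of $a|_\Phi$ and $b|_\Phi$. We call $\Phi$ \emph{active} if $a_\Phi\ne0$ and $b_\Phi\ne0$.

\begin{lemma}\label{lem:split}
Let $\Phi$ be a cell, $x,x'\in\relint\Phi$ and $v,v'\in Q$. Suppose that $v+v'=x+x'$ and
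\[
a(v)+a(v')\le a(x)+a(x'),\qquad b(v)+b(v')\ge b(x)+b(x').
\]
Then both inequalities are equalities, and $v,v'\in\Phi$.
\end{lemma}

\begin{proof}
The right hand sides are twice the values of $a$ and $b$ at the common midpoint. Convexity of $a$ and concavity of $b$ give the reverse inequalities. Now lift $v$ and $v'$ to the graph of $b-a$. The midpoint of the two lifts lies in the face over $\Phi$, and hence so do both lifts.
\end{proof}

The exchange property forces the gradients of $a$ and $b$ to form a non-obtuse angle on every cell, in every diagonal metric.

\begin{lemma}\label{lem:acute}
Assume the exchange property. Let $\Phi$ be a cell, let $M$ be a diagonal matrix with positive diagonal entries, and put $\langle d,d'\rangle_M=\langle Md,d'\rangle$. Define $A,B\in T_\Phi$ by $\langle A,d\rangle_M=a_\Phi(d)$ and $\langle B,d\rangle_M=b_\Phi(d)$ for all $d\in T_\Phi$. Then $\langle A,B\rangle_M\ge0$.
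\end{lemma}

\begin{proof}
Suppose that $\langle A,B\rangle_M<0$. Choose $x$ and $\varepsilon>0$ such that $x$ and $x'=x+\varepsilon A$ lie in $\relint\Phi$. Then $a(x)<a(x')$ and $b(x')<b(x)$. Take $v,v'$ as in Definition~\ref{def:exchange}. By Lemma~\ref{lem:split} we have $v\in\Phi$, $a(v)=a(x)$ and $b(v)=b(x')$. Hence $d=v-x$ is a non-zero vector of $T_\Phi$ with $\langle A,d\rangle_M=0$. But each $d_i$ lies between $0$ and $\varepsilon A_i$, so $\langle A,d\rangle_M=\sum_iM_{ii}A_id_i>0$, a contradiction.
\end{proof}

\subsection{The change of the mixed volumes}

\begin{theorem}\label{thm:shaking}
Assume that $(Q,a,b)$ has the exchange property, and let $L\subseteq\R^n$ be a smooth Orlicz ball. There are numbers $\omega_L(\Phi)\ge0$, positive exactly for the active cells $\Phi$, such that
\[
V_j(K;L)-V_j(\Kd;L)=\sum_{\dim\Phi=j}\omega_L(\Phi)\vol_j(\Phi)\qquad\text{for all } j.
\]
Consequently, $V_j(\Kd;L)\le V_j(K;L)$ for every Orlicz ball $L$ and all $j$.
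\end{theorem}

\begin{proof}
We write the difference of the volumes of $K+rL$ and $\Kd+rL$ as an integral, and show that each cell contributes a single monomial in $r$.

\smallskip\noindent\emph{Step 1: the boundary of $L$.}
Let $g(\xi)=\sum_{i<n}c_i(\xi_i)$ and $D=\{\xi\in\R^{n-1}:g(\xi)<1\}$. Define $h\ge0$ on $\overline D$ by $c_n(h)=1-g$. Then $L=\{(\xi,\eta):\xi\in\overline D,\ |\eta|\le h(\xi)\}$. Differentiating twice, we find on $D$
\begin{equation}\label{eq:hess}
H:=-\Hess h=M+\rho\,\nabla h\,\nabla h^{\mathsf T},\qquad
M=\frac{\Hess g}{c_n'(h)},\quad \rho=\frac{c_n''(h)}{c_n'(h)}.
\end{equation}
Here $\rho>0$, and $M$ is diagonal with diagonal entries bounded below by a positive constant. In particular $h$ is strongly concave. Along a segment from a point of $\partial D$ into $D$, the function $1-g$ grows at least linearly. Since $c_n'(0)=0$, the function $h$ starts with slope $+\infty$ there. So for every $w$ the maximum of $h-\langle w,\cdot\rangle$ is attained in $D$, and $\nabla h\colon D\to\R^{n-1}$ is a diffeomorphism.

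\smallskip\noindent\emph{Step 2: fibre lengths.}
Fix $r>0$. For $z\in Q+rD$ and $\alpha,\beta\in[0,1]$ let
\[
F_z(\alpha,\beta)=\max_{x\in Q\cap(z-r\overline D)}
\Bigl(\beta b(x)-\alpha a(x)+r\,h\bigl(\tfrac{z-x}{r}\bigr)\Bigr).
\]
The fibre of $K+rL$ over $z$ is the interval $[-F_z(1,0),F_z(0,1)]$. The fibre of $\Kd+rL$ is $[-F_z(0,0),F_z(1,1)]$.

By Step 1 there is a unique maximizer $x=x_z(\alpha,\beta)$, and $\xi=(z-x)/r$ lies in $D$. The objective is strongly concave and $a,b$ are Lipschitz, so $x_z$ is a Lipschitz function of $(\alpha,\beta)$. By uniqueness of the maximizer, $\partial_\beta F_z=b(x_z)$. The difference of the two fibre lengths is therefore
\[
\int_0^1\bigl(b(x_z(0,\beta))-b(x_z(1,\beta))\bigr)\,d\beta .
\]
We conclude that
\begin{equation}\label{eq:diff}
\vol_n(K+rL)-\vol_n(\Kd+rL)
=\int_{Q+rD}\int_0^1\!\!\int_0^1-\partial_\alpha\, b(x_z(\alpha,\beta))\;d\alpha\,d\beta\,dz .
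\end{equation}

\smallskip\noindent\emph{Step 3: the integrand.}
Let $\alpha,\beta>0$ and $\psi=\beta b-\alpha a$. For a cell $\Phi$ and $x\in\relint\Phi$, consider the set of supergradients
\[
S_\Phi(\alpha,\beta)=\{w:\psi(x')\le\psi(x)+\langle w,x'-x\rangle\text{ for all }x'\in Q\}.
\]
It is a slice of the normal cone of the face over $\Phi$ of the polyhedron below the graph of $\psi$. Hence it does not depend on $x$, and it has non-empty interior in the affine space of all $w$ with $\langle w,\cdot\rangle=\beta b_\Phi-\alpha a_\Phi$ on $T_\Phi$. Put
\[
\Xi_\Phi(\alpha,\beta)=\{\xi\in D:\nabla h(\xi)\in S_\Phi(\alpha,\beta)\}.
\]
The first-order condition for a concave maximization says that a point $x\in\relint\Phi$ equals $x_z(\alpha,\beta)$ if and only if $\xi=(z-x)/r\in\Xi_\Phi(\alpha,\beta)$. In this case
\begin{equation}\label{eq:first}
\langle\nabla h(\xi),d\rangle=\beta b_\Phi(d)-\alpha a_\Phi(d)\qquad\text{for all }d\in T_\Phi .
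\end{equation}

Fix $z$ and $\beta$, and sort the values of $\alpha$ according to the cell $\Phi$ whose relative interior contains $x_z(\alpha,\beta)$. Almost every $\alpha$ is an accumulation point of its own class, and a point where both $x_z$ and $b(x_z)$ are differentiable in $\alpha$. At such a point we compute the derivatives within the class. We get $\dot x:=\partial_\alpha x_z\in T_\Phi$ and $\partial_\alpha b(x_z)=b_\Phi(\dot x)$, and differentiating \eqref{eq:first} gives
\[
\langle H(\xi)\dot x,d\rangle=-r\,a_\Phi(d)\qquad\text{for all }d\in T_\Phi .
\]
Let $A,B$ be as in Lemma~\ref{lem:acute} for $M=M(\xi)$, and put $W=\beta B-\alpha A$. By \eqref{eq:hess} and \eqref{eq:first}, the last equation reads $\dot x+\rho\langle W,\dot x\rangle_MW=-rA$. Its solution is
\[
\dot x=-r\Bigl(A-\frac{\rho\langle W,A\rangle_M}{1+\rho|W|_M^2}\,W\Bigr).
\]
Expanding $W$, one checks that
\[
\langle A,B\rangle_M|W|_M^2-\langle W,A\rangle_M\langle W,B\rangle_M
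=\alpha\beta\bigl(|A|_M^2|B|_M^2-\langle A,B\rangle_M^2\bigr).
\]
So the integrand of \eqref{eq:diff} equals $-\langle B,\dot x\rangle_M=rJ_\Phi(\xi,\alpha,\beta)$, where
\begin{equation}\label{eq:J}
J_\Phi(\xi,\alpha,\beta)=
\frac{\langle A,B\rangle_M+\rho\,\alpha\beta\bigl(|A|_M^2|B|_M^2-\langle A,B\rangle_M^2\bigr)}
{1+\rho\,|\beta B-\alpha A|_M^2}.
\end{equation}
Both terms of the numerator are non-negative, by Lemma~\ref{lem:acute} and the Cauchy--Schwarz inequality. They vanish simultaneously if and only if $A=0$ or $B=0$. Thus $J_\Phi>0$ if $\Phi$ is active, and $J_\Phi=0$ otherwise. Note that neither $J_\Phi$ nor $\Xi_\Phi$ involves $r$.

\smallskip\noindent\emph{Step 4: the contribution of a cell.}
By Tonelli's theorem we may integrate over $z$ first. Fix $\alpha,\beta>0$ and a cell $\Phi$ of dimension $j$. Write $\Xi=\Xi_\Phi(\alpha,\beta)$, and let $\pi$ be the orthogonal projection onto $T_\Phi^\perp$. The points $z$ whose maximizer lies in $\relint\Phi$ form the set $\relint\Phi+r\Xi$.

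The map $\pi$ is injective on $\Xi$. Indeed, if $\xi,\xi'\in\Xi$ and $\xi-\xi'\in T_\Phi$, then \eqref{eq:first} gives $\langle\nabla h(\xi)-\nabla h(\xi'),\xi-\xi'\rangle=0$, and strict concavity forces $\xi=\xi'$. So the translates $\relint\Phi+r\xi$ with $\xi\in\Xi$ lie in distinct fibres of $\pi$. On each of them the integrand is the constant $rJ_\Phi(\xi,\alpha,\beta)$. Since $\dim T_\Phi^\perp=n-1-j$, the cell $\Phi$ contributes $r^{n-j}\vol_j(\Phi)\,\omega_L(\Phi)$ to \eqref{eq:diff}, where
\begin{equation}\label{eq:omega}
\omega_L(\Phi)=\int_0^1\!\!\int_0^1\!\int_{\pi(\Xi)}J_\Phi\bigl((\pi|_\Xi)^{-1}(\zeta),\alpha,\beta\bigr)\,d\zeta\,d\alpha\,d\beta .
\end{equation}
For $j=n-1$ the inner integral is the evaluation at a single point. The numbers $\omega_L(\Phi)$ are non-negative and independent of $r$, and they are finite because \eqref{eq:diff} is. Comparing coefficients of $r^{n-j}$ proves the formula.

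To see that $\omega_L(\Phi)>0$ for active $\Phi$, it remains to show that $\pi(\Xi)$ has non-empty interior in $T_\Phi^\perp$. The map $\xi\mapsto(\pi(\xi),\langle\nabla h(\xi),\cdot\rangle|_{T_\Phi})$ is a local diffeomorphism, because $H$ is positive definite on $T_\Phi$. Choose $\xi_0$ with $\nabla h(\xi_0)\in\relint S_\Phi(\alpha,\beta)$. Near $\xi_0$, the set $\Xi$ is a level set of the second component of this map. Hence $\pi(\Xi)$ contains a neighbourhood of $\pi(\xi_0)$.

The inequality for arbitrary Orlicz balls follows by approximation.
\end{proof}

\begin{remark}
If $K$ is closed under coordinatewise minimum and maximum, then the exchange property holds with $v=\min(x,x')$ and $v'=\max(x,x')$. So Theorem~\ref{thm:shaking} applies, in every coordinate direction, to each full-dimensional polytope defined by bounds on coordinates and on their differences.
\end{remark}

\section{Transfer maps as shakings}\label{sec:transfer}

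\subsection{One step}
Fix $C\subseteq\tilde P$ and $q\in\tilde P\setminus C$. We write points of $\R^{\tilde P}$ as $(x,y)$, where $y$ is the $q$-coordinate. Define
\[
a(x)=\max\,(x_{p_0}+x_{p_1}+\dots+x_{p_k}),\qquad
b(x)=\min\,(x_{p_{k+1}}-x_{p_1}-\dots-x_{p_k}).
\]
The maximum is taken over the chains $p_0\prec p_1\prec\dots\prec p_k\prec q$ and the minimum over the chains $q\prec p_1\prec\dots\prec p_k\prec p_{k+1}$, where $k\ge0$, $p_1,\dots,p_k\in C$ and $p_0,p_{k+1}\notin C$. Let $Q$ be the projection of $\OO_C$ along the $q$-axis.

The inequalities of $\OO_C$ which involve $y$ say that $a(x)\le y\le b(x)$. A chain through $q$ which contributes to $\OO_{C\cup\{q\}}$ is a concatenation of one chain of each of the two kinds above. So the inequalities of $\OO_{C\cup\{q\}}$ which involve $y$ say that $0\le y\le b(x)-a(x)$. All other inequalities of the two polytopes coincide. In the notation of \eqref{eq:K} this means
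\begin{equation}\label{eq:step}
\OO_C=K,\qquad \OO_{C\cup\{q\}}=\Kd .
\end{equation}

\subsection{Schedules}
When $C\neq\varnothing$, the polytope $\OO_C$ is usually not closed under coordinatewise maximum. We recover a lattice by regarding chain coordinates as durations of jobs, as in project scheduling.

\begin{definition}
A \emph{schedule} assigns to each $p\in P$ real numbers $s_p\le e_p$ such that
\begin{enumerate}
\item $e_p\le s_{p'}$ whenever $p<p'$,
\item $s_p=e_p$ for $p\notin C\cup\{q\}$, and this value is $\lambda(p)$ for $p\in P^*$.
\end{enumerate}
Its \emph{output} is the vector $x\in\R^{\tilde P\setminus\{q\}}$ with $x_p=e_p-s_p$ for $p\in C$ and $x_p=e_p$ otherwise.
\end{definition}

Every schedule satisfies $\ell(p)\le s_p\le e_p\le u(p)$ for all $p$.

\begin{lemma}\label{lem:schedule}
The output $x$ of a schedule lies in $Q$ and satisfies $a(x)\le s_q$ and $e_q\le b(x)$. Conversely, every $x\in Q$ is the output of a schedule with $s_q=a(x)$ and $e_q=b(x)$.
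\end{lemma}

We call a schedule as in the second statement \emph{tight}.

\begin{proof}
Along a chain of $P$, the intervals $[s_p,e_p]$ follow each other without overlap. This gives $a(x)\le s_q$ and $e_q\le b(x)$. It also shows that $(x,e_q-s_q)$ satisfies the inequalities \eqref{eq:chain} of $\OO_{C\cup\{q\}}$, so $x\in Q$.

Conversely, let $x\in Q$. The point $(x,b(x)-a(x))$ of $\OO_{C\cup\{q\}}$ is the image of an extension $f$ under \eqref{eq:transfer}. Put $e_p=f_p$ for all $p$, put $s_p=\max_{p'\prec p}f_{p'}$ for $p\in C\cup\{q\}$, and put $s_p=f_p$ otherwise. This is a schedule with output $x$ and $e_q-s_q=b(x)-a(x)$. By the first part it is tight.
\end{proof}

\begin{proposition}\label{prop:exchange}
The triple $(Q,a,b)$ has the exchange property.
\end{proposition}

\begin{proof}
Take tight schedules $(s,e)$ and $(s',e')$ with outputs $x$ and $x'$. Their coordinatewise minimum and maximum are again schedules. Let $v$ and $v'$ be the respective outputs. Since the output depends linearly on the schedule, $v+v'=x+x'$.

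We check that $v_p$ lies between $x_p$ and $x_p'$. For $p\notin C$ this is clear. For $p\in C$ we have $v_p=\min(e_p,e_p')-\min(s_p,s_p')$. If both minima are attained by the same schedule, then $v_p\in\{x_p,x_p'\}$. Otherwise we may assume $s_p\le s_p'$ and $e_p'\le e_p$, and then $x_p'\le e_p'-s_p\le x_p$.

The four inequalities in Definition~\ref{def:exchange} follow by applying the first part of Lemma~\ref{lem:schedule} to the two new schedules.
\end{proof}

\begin{theorem}\label{thm:main}
Let $C\subseteq C'\subseteq\tilde P$ and let $L\subseteq\R^{\tilde P}$ be an Orlicz ball. Then
\[
V_j(\OO_{C'};L)\le V_j(\OO_C;L)\qquad\text{for all }j.
\]
In particular $V_j(\OO_{C'})\le V_j(\OO_C)$ for all $j$.
\end{theorem}

\begin{proof}
Add the elements of $C'\setminus C$ one at a time, and apply \eqref{eq:step}, Proposition~\ref{prop:exchange} and Theorem~\ref{thm:shaking}.
\end{proof}

\section{The cases of equality}\label{sec:equality}

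\subsection{Inner elements}
For $q\in\tilde P$ put
\[
u^-(q)=\max_{p<q}u(p),\qquad \ell^+(q)=\min_{p>q}\ell(p).
\]
Both numbers lie in $[\ell(q),u(q)]$.

\begin{definition}
An element $q\in\tilde P$ is \emph{inner} if $u^-(q)>\ell(q)$ and $\ell^+(q)<u(q)$. It is \emph{strongly inner} if $u^-(q)>\ell^+(q)$.
\end{definition}

Strongly inner elements are inner. An inner element has unmarked elements both below and above it, so it can only exist for $n\ge3$.

\begin{theorem}\label{thm:equality}
Let $C\subseteq C'\subseteq\tilde P$ and let $L$ be a smooth Orlicz ball.
\begin{enumerate}
\item If $C'\setminus C$ contains no inner element, then $\OO_{C'}$ is obtained from $\OO_C$ by sign changes of coordinates and a translation.
\item If $C'\setminus C$ contains an inner element, then $V_j(\OO_{C'};L)<V_j(\OO_C;L)$ for all $2\le j\le n-1$.
\item We have $V_1(\OO_{C'};L)<V_1(\OO_C;L)$ if and only if $C'\setminus C$ contains a strongly inner element.
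\end{enumerate}
\end{theorem}

The smallest Gelfand--Tsetlin polytope which is not a segment or a triangle already shows that $j=1$ is special.

\begin{example}\label{ex:gl3}
For the weight $(2,1,0)$ of $\mathrm{GL}_3$, the Gelfand--Tsetlin polytope is the polytope $K$ with $Q=[0,1]\times[1,2]$, $a(x)=x_1$ and $b(x)=x_2$. The FFLV polytope is congruent to $\Kd$. The middle element is inner but not strongly inner, and the only active cell is $Q$. Both polytopes have $V_1=2+\sqrt2$, while their surface areas are $4+2\sqrt2$ and $5+\sqrt3$. For the Euclidean ball, \eqref{eq:J} and \eqref{eq:omega} indeed give
\[
\omega_L(Q)=\int_0^1\!\!\int_0^1\frac{\alpha\beta\;d\alpha\,d\beta}{(1+\alpha^2+\beta^2)^{3/2}}=2\sqrt2-\sqrt3-1 .
\]
\end{example}

For the proof we return to the setting of Section~\ref{sec:transfer} and determine which values $a$ and $b$ can take.

\begin{lemma}\label{lem:range}
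On $Q$ we have $\ell(q)\le a\le u^-(q)$ and $\ell^+(q)\le b\le u(q)$. Moreover, if
\[
\ell(q)<\theta\le\theta'<u(q),\qquad \theta\le u^-(q),\qquad \ell^+(q)\le\theta',
\]
then there is a point $x\in Q$ with $a(x)\ge\theta$ and $b(x)\le\theta'$.
\end{lemma}

\begin{proof}
In a tight schedule, $a(x)=s_q\ge\ell(q)$. Lowering $s_q$ to $\max_{p<q}e_p$ gives a schedule with the same output, so $a(x)\le u^-(q)$ by Lemma~\ref{lem:schedule}. The bounds for $b$ are symmetric.

For the second claim choose $p<q<p'$ with $u(p)\ge\theta$ and $\ell(p')\le\theta'$. Since $\ell(p)<\theta$ and $\theta'<u(p')$, both elements are unmarked. Put $f_w=\ell(w)$ for $w<p$ and $f_w=u(w)$ for $w>p'$. For every other $w$, let $f_w$ be the point of $[\ell(w),u(w)]$ closest to $\theta$. Then $f$ is an extension with $f_p=\theta$ and $f_{p'}\le\theta'$, and it remains an extension when we raise $f_{p'}$ to $\theta'$.

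Start from the schedule $s=e=f$. If $p\in C$, lower $s_p$ to $\ell(p)$, and if $p'\in C$, raise $e_{p'}$ to $u(p')$. The result is a schedule; let $x$ be its output. Every schedule with output $x$ has $e_p\ge\theta$. This is clear for $p\notin C$, and for $p\in C$ we have $e_p=s_p+x_p\ge\ell(p)+x_p=\theta$. Likewise it has $s_{p'}\le\theta'$. For a tight schedule we obtain $a(x)=s_q\ge e_p\ge\theta$ and $b(x)=e_q\le s_{p'}\le\theta'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
Being inner or strongly inner does not depend on $C$. By Theorem~\ref{thm:main} we may therefore assume $C'=C\cup\{q\}$. By Theorem~\ref{thm:shaking}, the inequality for $V_j$ is strict if and only if there is an active cell of dimension $j$.

(1) If $q$ is not inner, then $a$ or $b$ is constant by Lemma~\ref{lem:range}. Accordingly, $y\mapsto y-a$ or $y\mapsto b-y$ maps $K$ onto $\Kd$.

(2) Let $q$ be inner. By Lemma~\ref{lem:range} there is an $x\in Q$ with $a(x)>\ell(q)$ and $b(x)<u(q)$. Let $\Phi$ be an $(n-1)$-dimensional cell containing $x$. On $\Phi$, the function $a$ agrees with one of the affine functions in its definition. The constant ones among these are markings of elements below $q$, and so they are at most $\ell(q)$. Hence $a$ is not constant on $\Phi$. The same holds for $b$, so $\Phi$ is active.

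Let $\Psi$ be a minimal active face of $\Phi$. On each facet of $\Psi$ one of $a$ and $b$ is constant. So each facet normal of $\Psi$, viewed as a linear form on $T_\Psi$, is a multiple of $a_\Psi$ or of $b_\Psi$. The facet normals span the dual of $T_\Psi$, whence $\dim\Psi\le2$. All faces between $\Psi$ and $\Phi$ are active, and every dimension from $2$ to $n-1$ occurs among them.

(3) Let $q$ be strongly inner. For each $\theta$ strictly between $\ell^+(q)$ and $u^-(q)$, Lemma~\ref{lem:range} gives a point of $Q$ where $a=b=\theta$. Two of these points lie in the relative interior of the same cell. On this cell the non-negative affine function $b-a$ vanishes, and $a$ is not constant. So one of its edges is active.

Now suppose that $q$ is not strongly inner, and choose $\theta\in[u^-(q),\ell^+(q)]$. Then $a\le\theta\le b$ on $Q$. Let $x\ne x'$ be points in the relative interior of a one-dimensional cell $\Phi$, with tight schedules $\sigma$ and $\sigma'$. Cut both schedules at time $\theta$ and swap the later parts. That is, define coordinatewise
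\[
\tau=\min(\sigma,\theta)+\max(\sigma',\theta)-\theta,\qquad
\tau'=\min(\sigma',\theta)+\max(\sigma,\theta)-\theta .
\]
These are schedules with $\tau+\tau'=\sigma+\sigma'$. They assign to $q$ the intervals $[a(x),b(x')]$ and $[a(x'),b(x)]$. By Lemmas~\ref{lem:schedule} and~\ref{lem:split}, the output $v$ of $\tau$ lies in $\Phi$ and satisfies $a(v)=a(x)$ and $b(v)=b(x')$. If $\Phi$ were active, this would force both $v=x$ and $v=x'$. So there is no active edge.
\end{proof}

\subsection{Examples: Stanley's polytopes and Gelfand--Tsetlin polytopes}

\begin{corollary}\label{cor:stanley}
Let $P$ be a poset with $n$ elements. If $P$ contains a chain of three elements, then $V_j(\CC(P))<V_j(\OO(P))$ for $1\le j\le n-1$. Otherwise $\CC(P)$ and $\OO(P)$ are congruent.
\end{corollary}

\begin{proof}
Here $\ell=0$ and $u=1$ on $P$. So an element is inner, and then also strongly inner, exactly if it is neither minimal nor maximal in $P$.
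\end{proof}

This has a probabilistic reading. Let $g_p$, $p\in P$, be independent standard Gaussian vectors in $\R^j$, where $1\le j\le n$. The row space of the matrix $(g_p)$ is uniformly distributed and independent of its singular values. By Kubota's formula, the expected volume of the image of a convex body under this matrix is a fixed multiple of its $j$-th intrinsic volume. Hence
\[
\mathbb E\vol_j\conv\Bigl\{\sum_{p\in S}g_p: S\text{ an antichain}\Bigr\}
\le
\mathbb E\vol_j\conv\Bigl\{\sum_{p\in S}g_p: S\text{ a filter}\Bigr\}.
\]

\begin{corollary}
Let $\lambda=(\lambda_1\ge\dots\ge\lambda_N)$ be a dominant weight of $\mathrm{GL}_N$. Then $V_j(\mathrm{FFLV}(\lambda))\le V_j(\mathrm{GT}(\lambda))$ for all $j$. If $\lambda$ is regular and $N\ge4$, the inequality is strict for all $1\le j<\binom N2$.
\end{corollary}

\begin{proof}
By \cite{ABS11}, these are the marked chain and the marked order polytope of the poset of Gelfand--Tsetlin patterns with top row $\lambda$. Let $q$ be the single entry of the shortest row. Then $u^-(q)=\lambda_2$ and $\ell^+(q)=\lambda_{N-1}$. So $q$ is strongly inner if $\lambda$ is regular and $N\ge4$.
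\end{proof}

\section{The continuous family}\label{sec:family}

A \emph{shadow system} in direction $d\in\R^n$ is a family of convex bodies of the form $K_\tau=\{x+\tau s\,d:(x,s)\in\widehat K\}$, where $\widehat K\subseteq\R^n\times\R$ is compact and convex. Shephard \cite{She64} proved that the mixed volume of $n$ shadow systems in a common direction is a convex function of $\tau$; see also \cite[Section 10.4]{Sch14}. A constant family is a shadow system, so $\tau\mapsto V_j(K_\tau;L)$ is convex for every convex body $L$.

\begin{theorem}\label{thm:family}
For every $t\in[0,1]^{\tilde P}$, every Orlicz ball $L$ and all $j$,
\[
V_j(\OO_t(P,\lambda);L)\le
\sum_{C\subseteq\tilde P}\Bigl(\prod_{p\in C}t_p\prod_{p\in\tilde P\setminus C}(1-t_p)\Bigr)V_j(\OO_C;L)
\le V_j(\OO_\varnothing;L).
\]
If $L$ is smooth, $2\le j\le n-1$ and $t_q>0$ for some inner element $q$, then the second inequality is strict.
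\end{theorem}

\begin{proof}
Let $t_q$ vary while the other parameters stay fixed, and let $t^0$ be the parameter with $t_q=0$. By \eqref{eq:transfer} and the convexity of $\OO_t(P,\lambda)$, these polytopes form a shadow system along the $q$-axis. Here $\widehat K$ is the convex hull of the points $(\varphi_{t^0}(f),-\max_{p\prec q}f_p)$, where $f$ ranges over the extensions. So $V_j(\OO_t(P,\lambda);L)$ is convex in each parameter separately, which gives the first inequality. The coefficients in the sum are non-negative and add up to $1$. The remaining claims therefore follow from Theorems~\ref{thm:main} and~\ref{thm:equality}.
\end{proof}

\begin{example}
By Theorem~\ref{thm:main}, the marked chain polytope minimizes all intrinsic volumes among the corners of the hypercube. It need not do so on the whole hypercube. For two unmarked elements $p\prec q$ between the marks $0$ and $1$, the polytope $\OO_t(P,\lambda)$ is the triangle with vertices $(0,0)$, $(0,1)$ and $(1,1-t_q)$. Its perimeter is smallest at $t_q=\frac12$.
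\end{example}

We do not know where the minimum lies in general. Our method also says nothing about the Ehrhart polynomial shared by the corners. In particular, it does not address the unimodality of the $h^*$-vectors of order polytopes.

\end{document}
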